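\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Fb}{{\mathbb F}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\id}{{\rm id}}
\newcommand{\dist}{{\rm dist}}

\allowdisplaybreaks

\begin{document}

\title{Surjunctivity of Quantum Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask when a shift-equivariant unital endomorphism of a quantum spin system must be invertible. Over an amenable group, it is invertible exactly when it is asymptotically local, and no rate of decay is needed. Over a sofic group, it is invertible whenever it has finite range or summable tails. On the other hand, we construct a non-invertible one on the spin chain whose tails decay as a power of the distance.
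\end{abstract}

\maketitle

\section{Introduction} \label{S-introduction}

Fix a countable group $\Gamma$ and an integer $n\ge 2$, and let $\cA=\bigotimes_\Gamma M_n$ be the $C^*$-algebra of a spin system with one $n$-level spin at each point of $\Gamma$. By a {\it quantum automaton} we mean a unital $*$-homomorphism $\alpha:\cA\to\cA$ commuting with the shift action of $\Gamma$. Such a map is always injective, because $\cA$ is simple. Our subject is the problem of deciding when it is surjective.

For classical cellular automata this is Gottschalk's surjunctivity problem. Over amenable groups, injectivity implies surjectivity by the Garden of Eden theorem \cite{Moore, Myhill, CMS}. Gromov and Weiss extended this implication to sofic groups \cite{Gromov, Weiss}.

A quantum automaton has {\it finite range} if it sends the observables of one spin to observables of finitely many spins. These are the quantum cellular automata of Schumacher and Werner, who proved that they are invertible when $\Gamma=\Zb^d$ \cite{SW}; see also the survey \cite{Farrelly}. Their methods, periodic boundary conditions and block partitions, leave two questions open. What happens for other groups, in particular for groups with few finite quotients? And what happens, already for $\Gamma=\Zb$, when locality is only approximate, as it is for Hamiltonian evolutions \cite{LR}? In the work of Ranard, Walter and Witteveen on approximate locality \cite{RWW}, invertibility is part of the definition. We know of no earlier answer to either question, nor of a printed statement of them.

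Write $\cA_F$ for the algebra of the spins in $F\subseteq\Gamma$. We call $\alpha$ {\it asymptotically local} if for every $a\in\cA$ and $\varepsilon>0$ there is a finite set $F\subseteq \Gamma$ with
$$\|[a,\alpha(b)]\|\le\varepsilon\|b\| \mbox{ for all } b\in\cA_{\Gamma\setminus F}.$$
In words, a local operation has little effect on distant observations made one step later. For amenable groups this condition gives the complete answer.

\begin{theorem} \label{T-amenable}
Let $\alpha$ be a quantum automaton over a countable amenable group. Then only the scalars commute with $\alpha(\cA)$. Moreover, $\alpha$ is an automorphism if and only if it is asymptotically local.
\end{theorem}

A unitary commuting with $\alpha(\cA)$ is an operation whose effect is erased in one step. Thus the first assertion is a quantum counterpart of Moore's theorem on mutually erasable patterns.

We call $\alpha$ {\it summable} if the image of each one-spin observable can be written as $\sum_j a_j$ with $a_j\in\cA_{F_j}$ and $\sum_j(1+|F_j|)\|a_j\|<+\infty$. The next result is the quantum counterpart of the Gromov--Weiss theorem.

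\begin{theorem} \label{T-sofic}
Every summable quantum automaton over a countable sofic group is an automorphism. In particular, this holds for every quantum automaton of finite range.
\end{theorem}

If $\Gamma$ is finitely generated, with balls $B_r$, we measure the {\it tail} of $\alpha$ by
$$f_\alpha(r)=\sup\{\dist(\alpha(b),\cA_{B_r}): b\in\cA_{\{e_\Gamma\}},\ \|b\|\le 1\}.$$
It always tends to $0$. By telescoping, $\alpha$ is summable as soon as $\sum_j|B_{r_{j+1}}|f_\alpha(r_j)<+\infty$ for some sequence $r_j\nearrow\infty$. This covers superexponential tails on any group, and tails $O(r^{-d-\varepsilon})$ on $\Zb^d$. One might expect equivariance alone to force invertibility. It does not, even in the presence of a power law.

\begin{theorem} \label{T-example}
For all $n\ge2$ and $d\ge 1$ there is a non-surjective quantum automaton $\alpha$ over $\Zb^d$ with $f_\alpha(r)=O(r^{-1/50})$. It is a pointwise limit of invertible quantum automata of finite range.
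\end{theorem}

We have not determined the critical exponent for $\Zb^d$, which by these results lies between $1/50$ and $d$. Nor do we know whether asymptotic locality suffices for nonamenable sofic groups.

Our positive results rest on a familiar mechanism: copies of a single local defect, placed on a separated set of positive density, produce more entropy than the system can hold. It goes back to Moore and Myhill; see \cite[Proposition 3.1]{Li} for a version with approximate orbits. Here the counting of patterns is replaced by quantum mutual information, which tolerates small errors at every site.

Section~\ref{S-preliminaries} fixes notation and relates surjectivity to the commutant of the image. Sections~\ref{S-amenable}, \ref{S-sofic} and \ref{S-example} contain the proofs of Theorems~\ref{T-amenable}, \ref{T-sofic} and \ref{T-example}. Appendix~\ref{S-finiteness} shows that invertibility of all finite range automata over $\Gamma$ forces the group rings of $\Gamma$ over finite fields to be directly finite.

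\section{Preliminaries} \label{S-preliminaries}

\subsection{Spin algebras} \label{SS-spin}

The shift $\sigma_s$, for $s\in \Gamma$, maps $\cA_F$ onto $\cA_{sF}$. We identify $M_n$ with $\cA_{\{e_\Gamma\}}$ and denote its matrix units by $e_{ij}$. An element is {\it local} if it lies in $\cA_F$ for a finite $F$. Let $\tau$ be the unique tracial state of $\cA$, which is faithful, and let $E_F:\cA\to\cA_F$ be the $\tau$-preserving conditional expectation. Then $E_F(a)\to a$ as the finite set $F$ increases to $\Gamma$.

Let $\alpha$ be a quantum automaton. It is isometric and preserves $\tau$. Let $u_1,\dots,u_{n^2}$ be the Weyl unitaries, which span $M_n$ and form a group modulo scalars. For $s\in\Gamma$ put
$$T_s(a)=\frac1{n^2}\sum_{j}\sigma_s\alpha(u_j)\,a\,\sigma_s\alpha(u_j)^*.$$
These maps commute with each other. For finite $K$ put $T_K=\prod_{s\in K}T_s$. This is a unital positive $\tau$-preserving contraction whose range commutes with $\alpha(\cA_K)$. If $z$ commutes with $\alpha(\cA_K)$, then $T_K(za)=zT_K(a)$ and $T_K(az)=T_K(a)z$. Since $T_K$ is an average of conjugations by unitaries of $\alpha(\cA_K)$, we have
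\begin{equation} \label{E-twirl}
\|T_K(a)-a\|\le\sup_{b\in\cA_K,\,\|b\|\le1}\|[a,\alpha(b)]\|\le2\|T_K(a)-a\|.
\end{equation}

\subsection{Locality} \label{SS-locality}

Let $\cS$ consist of the sums $a=\sum_ja_j$ with $a_j\in\cA_{F_j}$ and $\sum_j(1+|F_j|)\|a_j\|<+\infty$, and let $\|a\|_\cS$ be the infimum of the latter quantity. Then $\cS$ is a shift-invariant Banach $*$-algebra and $\|\cdot\|\le\|\cdot\|_\cS$. The local elements are dense in $\cS$ and each $E_F$ is a contraction of $\cS$, so $E_F(a)\to a$ in $\cS$ for every $a\in\cS$. At most $|F||F'|$ elements $s$ satisfy $sF\cap F'\ne\emptyset$, whence
\begin{equation} \label{E-commutator}
\sum_{s\in\Gamma}\|[\sigma_s(a),b]\|\le2\|a\|_\cS\|b\|_\cS \mbox{ for all } a,b\in\cS.
\end{equation}
By definition, $\alpha$ is summable when $\alpha(M_n)\subseteq\cS$. In that case each $T_K$ preserves $\cS$.

\begin{lemma} \label{L-local}
Each of the following conditions implies that the quantum automaton $\alpha$ is asymptotically local.
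\begin{enumerate}
\item $\alpha$ is surjective.
\item $\sum_{s\in\Gamma}\|[\sigma_s\alpha(b),a]\|<+\infty$ for all $a,b\in M_n$. By \eqref{E-commutator}, this holds if $\alpha$ is summable.
\item $\Gamma=\Zb$, and there is a function $g$ with $g(r)\to0$ such that $\dist(\alpha(b),\cA_{[i-r,j+r]})\le g(r)\|b\|$ for all $i\le j$ and $b\in\cA_{[i,j]}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (1), write $a=\alpha(a')$ and approximate $a'$ by local elements. In the other cases, by density and \eqref{E-twirl} it is enough to show for local $a$ that $\|T_K(a)-a\|$ is uniformly small for finite $K$ outside a large finite set.

In case (2), the Leibniz rule extends the hypothesis to all local $a$, and
$$\|T_K(a)-a\|\le\sum_{s\in K}\|T_s(a)-a\|\le\sum_{s\in K}\max_j\|[\sigma_s\alpha(u_j),a]\|.$$
In case (3), let $a\in\cA_{[-l,l]}$. By \eqref{E-twirl} we may enlarge $K$ to the union of two intervals, one on each side of $[-l-r,l+r]$. Each interval contributes at most $2g(r)\|a\|$.
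\end{proof}

Condition (3) is the notion of approximate locality used in \cite{RWW}. The finite range case of the next lemma is a standard tensor splitting argument; compare \cite{Haah}.

\begin{lemma} \label{L-splitting}
Suppose that $\alpha$ is asymptotically local and that only the scalars commute with $\alpha(\cA)$. Then $\alpha$ is surjective.
\end{lemma}
\begin{proof}
Let $a\in\cA$ and $\varepsilon>0$, and choose $F$ as in the definition of asymptotic locality. For finite sets $F\subseteq K\subseteq K'$ we have
$$\|T_{K'\setminus F}(a)-T_{K\setminus F}(a)\|\le\|T_{K'\setminus K}(a)-a\|.$$
So by \eqref{E-twirl} the net $T_{K\setminus F}(a)$ is Cauchy. Its limit $a'$ commutes with $\alpha(\cA_{\Gamma\setminus F})$, and $\|a-a'\|\le\varepsilon$.

Let $f_{ij}$ be matrix units of $\alpha(\cA_F)$. The elements $c_{ij}=\sum_kf_{ki}a'f_{jk}$ commute with both $\alpha(\cA_F)$ and $\alpha(\cA_{\Gamma\setminus F})$, so they are scalars. Hence $a'=\sum_{i,j}c_{ij}f_{ij}$ belongs to $\alpha(\cA)$. Thus the closed subalgebra $\alpha(\cA)$ is dense in $\cA$.
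\end{proof}

\subsection{Amenable and sofic groups} \label{SS-groups}

We use right-handed versions of the usual definitions; see \cite{CC}. The group $\Gamma$ is {\it amenable} if $\inf_F|FL|/|F|=1$ for every nonempty finite $L\subseteq\Gamma$, where $F$ ranges over the nonempty finite subsets of $\Gamma$.

It is {\it sofic} if for every finite $M\subseteq\Gamma$ and $\varepsilon>0$ there are a nonempty finite set $V$, a map $(v,s)\mapsto v\cdot s$ from $V\times\Gamma$ to $V$, and a set $V_0\subseteq V$ with $|V_0|\ge(1-\varepsilon)|V|$, such that the following hold for each $v\in V_0$: we have $v\cdot e_\Gamma=v$, we have $(v\cdot s)\cdot t=v\cdot(st)$ for $s,t\in M$, and the map $s\mapsto v\cdot s$ is injective on $M$.

\subsection{Mutual information} \label{SS-information}

For a state $\omega$ of two finite-dimensional systems $A$ and $B$, the {\it mutual information} is $I(A;B)=H(A)+H(B)-H(AB)$, where $H$ is von Neumann entropy. It equals the relative entropy of $\omega$ with respect to the product $\omega_A\otimes\omega_B$ of its marginals. Put $h(t)=-t\log t-(1-t)\log(1-t)$.

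\begin{lemma} \label{L-information}
The following hold.
\begin{enumerate}
\item If $B$ has Hilbert space dimension $D$, then $I(A;B)\le2\log D$. If moreover $A$ is classical, then $I(A;B)\le\log D$.
\item If the marginal on $A_1\cdots A_k$ is a product state, then $I(A_1\cdots A_k;B)\ge\sum_jI(A_j;B)$.
\item Let $0\le Q\le1$ be an observable of $AB$, and put $p=\omega(Q)$ and $q=(\omega_A\otimes\omega_B)(Q)$. Then $I(A;B)\ge2(p-q)^2$. If $p\ge1-\varepsilon\ge1/2$, then also $I(A;B)\ge(1-\varepsilon)\log(1/q)-h(\varepsilon)$.
\end{enumerate}
\end{lemma}
\begin{proof}
These facts are standard; see \cite[Chapter 11]{Wilde}. Part (1) is the dimension bound. For (2), strong subadditivity gives $H(A_1\cdots A_k|B)\le\sum_jH(A_j|B)$, while $H(A_1\cdots A_k)=\sum_jH(A_j)$. For (3), monotonicity of relative entropy gives
$$I(A;B)\ge p\log\frac pq+(1-p)\log\frac{1-p}{1-q}.$$
The right side is at least $2(p-q)^2$ by Pinsker's inequality, and it is also at least $p\log(1/q)-h(p)$.
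\end{proof}

\section{Amenable groups} \label{S-amenable}

This section is devoted to Theorem~\ref{T-amenable}. As in the entropy theory of Connes and St{\o}rmer \cite{CS, CNT}, we obtain a lower bound from a decomposition of the trace into states which can be told apart locally.

\begin{proposition} \label{P-amenable}
Let $\Gamma$ be amenable and let $\alpha$ be any quantum automaton over $\Gamma$. Then only the scalars commute with $\alpha(\cA)$.
\end{proposition}
\begin{proof}
Suppose not. Then some nonzero self-adjoint $c$ with $\tau(c)=0$ and $\|c\|\le1$ commutes with $\alpha(\cA)$. By equivariance, so does every $\sigma_s(c)$. Put $\delta=\tau(c^2)>0$. Choose a nonempty finite $K\subseteq\Gamma$ such that $z=E_K(c)$ satisfies $\|z-c\|\le\delta/4$. Note that $z=z^*$, $\tau(z)=0$ and $\|z\|\le1$.

Let $0<\varepsilon<1/2$. Choose a finite $L\supseteq K$ with $\|E_L\alpha(e_{ii})-\alpha(e_{ii})\|\le\varepsilon$ for all $i$. Let $F\subseteq\Gamma$ be nonempty and finite, and let $\Lambda\subseteq F$ be maximal such that the sets $sK$ for $s\in\Lambda$ are disjoint. Then $F\subseteq\Lambda KK^{-1}$, so $|\Lambda|\ge|F|/|K|^2$.

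For $\xi\in\{\pm1\}^\Lambda$ and $w\in\{1,\dots,n\}^F$ set
$$x_\xi=\prod_{s\in\Lambda}(1+\xi_s\sigma_s(z)),\qquad y_w=\prod_{s\in F}n\,\sigma_s\alpha(e_{w_sw_s}).$$
These are positive elements of trace $1$. The element $T_F(x_\xi)$ commutes with the matrix algebra $\alpha(\cA_F)$, which contains $y_w$. So $y_wT_F(x_\xi)$ is positive. Its trace is $1$, because $y\mapsto\tau(yT_F(x_\xi))$ is a tracial state on $\alpha(\cA_F)$.

Choose $(w,\xi)$ uniformly at random, and prepare the system $B$ with algebra $\cA_{FL}$ in the state
$$a\mapsto\tau(y_wT_F(x_\xi)a).$$
We estimate the information which $B$ carries about each coordinate.

Let $s\in F$. Given $w_s=i$, the state of $B$ is $a\mapsto n\tau(\sigma_s\alpha(e_{ii})a)$. Apply Lemma~\ref{L-information}(3) to
$$Q=\sum_i1_{\{w_s=i\}}\otimes\sigma_sE_L\alpha(e_{ii}).$$
Here $p\ge1-\varepsilon$ and $q=1/n$. Therefore
$$I(w_s;B)\ge(1-\varepsilon)\log n-h(\varepsilon).$$

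Let $s\in\Lambda$. Given $\xi_s$, the state of $B$ is $a\mapsto\tau(a)+\xi_s\tau(T_F(\sigma_sz)a)$. Since $T_F$ fixes $\sigma_s(c)$, both $T_F(\sigma_sz)$ and $\sigma_s(z)$ are within $\delta/4$ of $\sigma_s(c)$. Hence $\xi_s\otimes\sigma_s(z)$ has expectation at least $\delta/2$. For $Q=(1+\xi_s\otimes\sigma_s(z))/2$ we get $p-q\ge\delta/4$, so
$$I(\xi_s;B)\ge\delta^2/8.$$

All the coordinates of $(w,\xi)$ are independent. By parts (1) and (2) of Lemma~\ref{L-information},
$$\frac{|FL|}{|F|}\log n\ge(1-\varepsilon)\log n-h(\varepsilon)+\frac{\delta^2}{8|K|^2}.$$
The infimum of the left side over $F$ is $\log n$. As $\delta$ and $K$ do not depend on $\varepsilon$, letting $\varepsilon\to0$ gives a contradiction.
\end{proof}

Proposition~\ref{P-amenable}, together with Lemmas~\ref{L-local}(1) and \ref{L-splitting}, proves Theorem~\ref{T-amenable}. The rest of Lemma~\ref{L-local} now gives:

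\begin{corollary} \label{C-amenable}
A quantum automaton over an amenable group is invertible if it satisfies condition {\rm (2)} of Lemma~\ref{L-local}. A quantum automaton over $\Zb$ is invertible if it satisfies condition {\rm (3)}, however slowly $g$ tends to $0$.
\end{corollary}

The case of Corollary~\ref{C-amenable} in which $\Gamma=\Zb^d$ and the range is finite is due to Schumacher and Werner \cite{SW}.

\section{Sofic groups} \label{S-sofic}

We turn to Theorem~\ref{T-sofic}. In this section $\Gamma$ is sofic and $\alpha$ is summable. We shall imitate $\alpha$ on a finite model of $\Gamma$ by a circuit of approximate swaps. The device of writing an automaton in terms of conjugated swaps is due to Arrighi, Nesme and Werner \cite{ANW}.

For $x=\sum x_{ij}\otimes e_{ij}\in\cS\otimes M_n$ put $\|x\|_\cS=\sum\|x_{ij}\|_\cS$. This makes $\cS\otimes M_n$ a Banach algebra. For $x,y\in\cS\otimes M_n$ and $z\in\cS$ define
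\begin{align*}
\Delta(x,y)&=\sum_{s\ne e_\Gamma}\sum_{i,j,k,l}\|[\sigma_s(x_{ij}),y_{kl}]\|,\\
\Delta'(x,z)&=\sum_{s\in\Gamma}\sum_{i,j}\|[\sigma_s(x_{ij}),z]\|.
\end{align*}
By \eqref{E-commutator}, both functions are finite and jointly continuous for $\|\cdot\|_\cS$. Set
$$Y=\sum_{i,j}\alpha(e_{ij})\otimes e_{ji},\qquad P=\frac1n\sum_{i,j}\alpha(e_{ij})\otimes e_{ij}.$$
The self-adjoint unitary $Y$ swaps $\alpha(M_n)$ with $M_n$, and $P$ is a projection. Distinct translates of $\alpha(M_n)$ commute, so $\Delta(Y,P)=0$.

Let $P^0=\frac1n\sum e_{ij}\otimes e_{ij}\in M_n\otimes M_n$, the projection onto the maximally entangled vector. In $\cA\otimes M_n\otimes M_n$, with subscripts indicating the tensor factors used, we have
\begin{equation} \label{E-swap}
Y_{12}P_{13}Y_{12}=P^0_{23}.
\end{equation}

An element commuting with $\alpha(\cA)$ is not known to lie in $\cS$. The following lemma supplies a local substitute.

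\begin{lemma} \label{L-defect}
Suppose that some non-scalar element commutes with $\alpha(\cA)$. Then there are $\delta>0$ and a local self-adjoint element $z$ with
$$\|z\|\le1,\qquad\tau(z)=0,\qquad\tau(z^2)\ge\delta/2,\qquad\Delta'(Y,z)<\delta/4.$$
\end{lemma}
\begin{proof}
Take a nonzero self-adjoint $c$ commuting with $\alpha(\cA)$ such that $\tau(c)=0$ and $\|c\|\le1$. Put $\delta=\tau(c^2)$. Choose a finite $K_0$ such that $a=E_{K_0}(c)$ is within $\delta/8$ of $c$. As $\Delta'(Y,a)$ is finite, there is a finite $F\subseteq \Gamma$ with
$$\sum_{s\notin F}\sum_{i,j}\|[\sigma_s\alpha(e_{ij}),a]\|<\delta/4.$$
The element $z_0=T_F(a)$ lies in $\cS$, and $\|z_0-c\|\le\delta/8$. Its commutator with $\sigma_s\alpha(e_{ij})$ vanishes if $s\in F$, and
$$[\sigma_s\alpha(e_{ij}),z_0]=T_F([\sigma_s\alpha(e_{ij}),a]) \mbox{ if } s\notin F.$$
Thus $\Delta'(Y,z_0)<\delta/4$. For a large finite $K$, the element $z=E_K(z_0)$ satisfies $\Delta'(Y,z)<\delta/4$ and $\|z-c\|\le\delta/4$. It has all the required properties.
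\end{proof}

\begin{proposition} \label{P-sofic}
Only the scalars commute with $\alpha(\cA)$.
\end{proposition}
\begin{proof}
Suppose not. Fix $\delta$ and $z$ as in Lemma~\ref{L-defect}, and a finite $K$ with $z\in\cA_K$. Let $0<\varepsilon<1/4$.

We first truncate $Y$ and $P$. For a finite symmetric set $L\supseteq K\cup\{e_\Gamma\}$ put
$$U=\exp\big(i\pi(E_L\otimes\id)((1-Y)/2)\big),\qquad Q=(E_L\otimes\id)(P).$$
Both lie in $\cA_L\otimes M_n$. The element $U$ is unitary, $0\le Q\le1$, and
\begin{equation} \label{E-partial}
(\id\otimes\tau)(Q)=n^{-2}\cdot 1.
\end{equation}
Since $\exp(i\pi(1-Y)/2)=Y$, we have $U\to Y$ and $Q\to P$ in $\cS\otimes M_n$ as $L$ increases to $\Gamma$. Using \eqref{E-swap}, fix $L$ so that
\begin{equation} \label{E-truncation}
\Delta(U,Q)\le\varepsilon,\quad\Delta'(U,z)\le\delta/4,\quad\|U_{12}^*Q_{13}U_{12}-P^0_{23}\|\le\varepsilon.
\end{equation}

Next we move these elements to a finite model. Take $V$ and $V_0$ as in Section~\ref{SS-groups} for $M=L^3$ and $\varepsilon$. Let $B$ be the system with algebra $\bigotimes_VM_n$. For $v\in V_0$, let $\iota_v$ embed $\cA_M$ in this algebra by sending the spin at $s$ to the spin at $v\cdot s$.

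Let $v,w\in V_0$ and $a,b\in\cA_L$. If $w\cdot L$ and $v\cdot L$ are disjoint, then $\iota_w(a)$ and $\iota_v(b)$ commute. Otherwise $w\cdot l=v\cdot l'$ for some $l,l'\in L$, and then $w=v\cdot s$ with $s=l'l^{-1}\in L^2$. In that case $w\cdot t=v\cdot(st)$ for all $t\in L$, whence
\begin{equation} \label{E-transfer}
[\iota_w(a),\iota_v(b)]=\iota_v([\sigma_s(a),b]).
\end{equation}
For fixed $v$, distinct points $w$ give distinct elements $s$, and $s=e_\Gamma$ only if $w=v$. The same computation shows that $v\cdot K$ meets $w\cdot K$ for at most $|K|^2$ points $w\in V_0$. So there is $\Lambda\subseteq V_0$ with $|\Lambda|\ge|V_0|/|K|^2$ such that the sets $v\cdot K$ for $v\in\Lambda$ are disjoint.

Now we construct a state. Choose $\xi\in\{\pm1\}^\Lambda$ uniformly, and give $B$ the density
$$\prod_{v\in\Lambda}(1+\xi_v\iota_v(z))$$
with respect to its normalized trace. For each $v\in V_0$, independently prepare two further $n$-level systems $R'_v$ and $R_v$ in the maximally entangled state. Then apply the unitaries $U_v=(\iota_v\otimes\id)(U)$, acting on $BR'_v$, one after another in any fixed order of $V_0$. Mutual information below refers to the final state.

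No gate acts on the systems $\xi_v$ and $R_v$. Their joint marginal therefore remains a product of maximally mixed states. Note also that a gate $U_w$ changes the expectation of an observable $O$ by at most $\|[U_w,O]\|$.

Let $v\in V_0$, and let $Q_v=(\iota_v\otimes\id)(Q)$ act on $BR_v$. Until $U_v$ is applied, the pair $R'_vR_v$ is maximally entangled. By \eqref{E-truncation}, the expectation of $Q_v$ just after $U_v$ is at least $1-\varepsilon$. By \eqref{E-transfer}, the later gates lower it by at most
$$\sum_{w\ne v}\|[U_w,Q_v]\|\le\Delta(U,Q)\le\varepsilon.$$
In the product of the marginals of $B$ and $R_v$, the expectation of $Q_v$ is $n^{-2}$ by \eqref{E-partial}. Lemma~\ref{L-information}(3) gives
$$I(R_v;B)\ge2(1-2\varepsilon)\log n-h(2\varepsilon).$$

Let $v\in\Lambda$. The initial expectation of $\xi_v\otimes\iota_v(z)$ is $\tau(z^2)\ge\delta/2$. By \eqref{E-transfer}, all the gates together lower it by at most $\Delta'(U,z)\le\delta/4$. Applying Lemma~\ref{L-information}(3) to $(1+\xi_v\otimes\iota_v(z))/2$, we get
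$$I(\xi_v;B)\ge\delta^2/32.$$

By parts (1) and (2) of Lemma~\ref{L-information}, the sum of all these mutual informations is at most $2|V|\log n$. Dividing by $|V_0|$ gives
$$\frac{2\log n}{1-\varepsilon}\ge2(1-2\varepsilon)\log n-h(2\varepsilon)+\frac{\delta^2}{32|K|^2}.$$
This is false for small $\varepsilon$, since $\delta$ and $K$ were chosen before $\varepsilon$.
\end{proof}

Combining Proposition~\ref{P-sofic} with Lemmas~\ref{L-local}(2) and \ref{L-splitting} proves Theorem~\ref{T-sofic}.

\section{A non-surjective automaton} \label{S-example}

Here we construct the automaton of Theorem~\ref{T-example}. Until the last paragraph, $\Gamma=\Zb$.

Let $X,Z\in M_n$ be the self-adjoint unitaries which act as the Pauli matrices on the first two basis vectors and as the identity on the others. For $P\in\{X,Z\}$ and real $\theta$, let $\rho^P_\theta$ be the automorphism of $\cA$ which conjugates every spin by $e^{i\theta P}$. For finite $J\subseteq\Zb$ and $a\in\cA_J$ we have
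\begin{equation} \label{E-rotation}
\|\rho^P_\theta(a)-a\|\le2|\theta||J|\|a\|.
\end{equation}
In particular, $\rho^P_\theta(a)\to a$ as $\theta\to0$ for every $a\in\cA$.

The next lemma says that an observable which is sensitive to a rotation by $\theta$ can be made sensitive to a far smaller rotation, by an automaton which moves each spin by only $O(\theta)$.

\begin{lemma} \label{L-step}
Let $\ell\ge100$ be an integer, let $0<\theta\le2$, and let $\{P,P'\}=\{X,Z\}$. There is an invertible quantum automaton $\gamma$ with the following properties.
\begin{enumerate}
\item $\gamma^{\pm1}(\cA_{\{0\}})\subseteq\cA_{[-3\ell^9,3\ell^9]}$.
\item $\|\gamma^{\pm1}(b)-b\|\le2\theta\|b\|$ for all $b\in\cA_{\{0\}}$.
\item With $\theta'=\ell^{-2}$, every $a\in\cA_{[-\ell,\ell]}$ of norm at most $1$ satisfies
$$\|\rho^{P'}_{\theta'}(\gamma(a))-\gamma(a)\|\ge\|\rho^P_\theta(a)-a\|-18/\ell.$$
\end{enumerate}
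\end{lemma}
\begin{proof}
Put $N=\ell^8$. Call the sets $G_x=\{x+3\ell j:0\le j<N\}$, for $x\in\Zb$, {\it strings}. Write $P_y=\sigma_y(P)$ and $P^{(x)}=\prod_{y\in G_x}P_y$. The unitaries $\exp(i\theta P^{(x)}/N)$ commute with each other, and all but finitely many commute with any given local element. Conjugation by their formal product therefore defines an equivariant automorphism $\gamma$, whose inverse is obtained by changing the sign of $\theta$. Each string has diameter less than $3\ell^9$, and each site lies in exactly $N$ strings. This gives (1) and (2).

Let $J=[-\ell,\ell]$. A string meets $J$ in at most one point. Hence $\gamma(a)=uau^*$, where
$$u=\exp\Big(i\theta\sum_{y\in J}P_ym_y\Big),\qquad m_y=\frac1N\sum_{x:\,y\in G_x}P_yP^{(x)}.$$
The $m_y$ are commuting self-adjoint elements of $\cA_{\Zb\setminus J}$. If $\varphi$ is a state on $\cA_{\Zb\setminus J}$ and $\mu$ is the joint distribution of $(m_y)_{y\in J}$ in $\varphi$, then
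\begin{equation} \label{E-slice}
(\id\otimes\varphi)(\gamma(a))=\int\Ad\Big(\prod_{y\in J}e^{i\theta t_yP_y}\Big)(a)\,d\mu(t).
\end{equation}

Take a unit vector fixed by $P$ in the span of the first two basis vectors. Let $\varphi_1$ be the corresponding product state on $\cA_{\Zb\setminus J}$, and let $\varphi_2=\varphi_1\circ\rho^{P'}_{\theta'}$. Write $\Phi_k=\id\otimes\varphi_k$, a contraction from $\cA$ to $\cA_J$. In the state $\varphi_1$ every $m_y$ equals $1$. So \eqref{E-slice} gives
$$\Phi_1(\gamma(a))=\rho^P_\theta(a).$$

In the state $\varphi_2$, the $P_y$ for $y\notin J$ are independent signs of mean $\lambda=\cos2\theta'$. The strings through a point $y\in J$ are $G_{y-3\ell j}$ for $0\le j<N$, and those with indices $j$ and $j'$ differ in $2|j-j'|$ sites. Thus
$$\varphi_2(m_y^2)=\frac1{N^2}\sum_{j,j'}\lambda^{2|j-j'|}\le\frac2{N\sin^22\theta'}\le\frac1{N\theta'^2}=\ell^{-4}.$$
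Using \eqref{E-slice} and $|J|\le3\ell$, we get
$$\|\Phi_2(\gamma(a))-a\|\le2\theta\sum_{y\in J}\varphi_2(m_y^2)^{1/2}\le12/\ell.$$
Finally, $\Phi_1\circ\rho^{P'}_{\theta'}=\rho^{P'}_{\theta'}\circ\Phi_2$. So by \eqref{E-rotation},
$$\|\Phi_1(\rho^{P'}_{\theta'}(\gamma(a)))-a\|\le12/\ell+2\theta'|J|\le18/\ell.$$
Applying the contraction $\Phi_1$ to $\rho^{P'}_{\theta'}(\gamma(a))-\gamma(a)$ now yields (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-example}]
Put
$$\ell_0=100,\quad\ell_{k+1}=\ell_k^{10},\qquad\theta_0=\pi/2,\quad\theta_{k+1}=\ell_k^{-2}.$$
Let $P(k)$ be $Z$ for even $k$ and $X$ for odd $k$, and write $\rho_k=\rho^{P(k)}_{\theta_k}$. Let $\gamma_k$ be given by Lemma~\ref{L-step} for $\ell_k$, $\theta_k$ and $P=P(k)$.

Set $a_0=e_{12}+e_{21}\in\cA_{\{0\}}$ and $a_{k+1}=\gamma_k(a_k)$. By induction $\|a_k\|=1$ and $a_k\in\cA_{[-\ell_k,\ell_k]}$. Since $\rho_0(a_0)=-a_0$, Lemma~\ref{L-step}(3) gives
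\begin{equation} \label{E-sensitive}
\|\rho_k(a_k)-a_k\|\ge2-\sum_{j\ge0}18/\ell_j>1 \mbox{ for all } k.
\end{equation}

Let $\alpha_k=\gamma_0^{-1}\circ\cdots\circ\gamma_k^{-1}$, so that $\alpha_k(a_{k+1})=a_0$. For $b\in\cA_{\{0\}}$ we have
$$\|\alpha_{k+1}(b)-\alpha_k(b)\|=\|\gamma_{k+1}^{-1}(b)-b\|\le2\ell_k^{-2}\|b\|.$$
The elements on which the isometric homomorphisms $\alpha_k$ converge form a closed shift-invariant subalgebra. It contains $\cA_{\{0\}}$, so it equals $\cA$. Hence $\alpha_k$ converges pointwise to a quantum automaton $\alpha$.

For $b\in\cA_{\{0\}}$ of norm at most $1$, we have $\alpha_k(b)\in\cA_{[-\ell_{k+1},\ell_{k+1}]}$ and $\|\alpha(b)-\alpha_k(b)\|\le4\ell_k^{-2}$. So for $\ell_{k+1}\le r<\ell_{k+2}=\ell_k^{100}$,
$$f_\alpha(r)\le4\ell_k^{-2}\le4r^{-1/50}.$$

Suppose that $a_0=\alpha(b)$ for some $b\in\cA$. Then $\|a_{k+1}-b\|=\|a_0-\alpha_k(b)\|\to0$. As $\theta_k\to0$, we also have $\rho_k(b)\to b$. It follows that $\|\rho_k(a_k)-a_k\|\to0$, contrary to \eqref{E-sensitive}. Thus $\alpha$ is not surjective.

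Over $\Zb^d$, apply a copy of $\alpha$ to each line parallel to the first axis. The tail bound and the approximation by invertible automata of finite range persist. The conditional expectation onto the algebra of the first axis maps the range of the new automaton into the range of $\alpha$. So $a_0$ is not in the range of the new automaton either.
\end{proof}

\appendix

\section{Direct finiteness} \label{S-finiteness}

A ring is {\it directly finite} if $ab=1$ implies $ba=1$. Elek and Szab\'o proved that group algebras of sofic groups have this property \cite{ES}. For finite fields their theorem also follows from Theorem~\ref{T-sofic} and the proposition below. The proposition shows as well that Theorem~\ref{T-sofic} fails for any group with a group algebra over a finite field which is not directly finite.

\begin{proposition} \label{P-finiteness}
Let $\Gamma$ be a countable group and $\Fb$ a field with $n$ elements. If $\Fb\Gamma$ is not directly finite, then $\bigotimes_\Gamma M_n$ has a non-surjective quantum automaton of finite range.
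\end{proposition}
\begin{proof}
Fix a nontrivial additive character $\chi$ of $\Fb$, and let each spin have Hilbert space $\ell^2(\Fb)$. For $u,v\in\Fb\Gamma$, let $X^u$ translate the spin at $s$ by $u_s$, and let $Z^v$ multiply it by the function $t\mapsto\chi(v_st)$. The products $X^uZ^v$ form a $\tau$-orthonormal basis of the local algebra. Their multiplication is determined by additivity in $u$ and in $v$, together with
$$Z^vX^u=\chi(\langle u,v\rangle)X^uZ^v,\qquad\langle u,v\rangle=\sum_su_sv_s.$$

Take $a,b\in\Fb\Gamma$ with $ab=1\ne ba$, and put $b^*=\sum_sb_ss^{-1}$. Then $\langle ua,vb^*\rangle=\langle uab,v\rangle=\langle u,v\rangle$. So the formula $\alpha(X^uZ^v)=X^{ua}Z^{vb^*}$ defines a quantum automaton of finite range. The element $a$ has no left inverse, since a left inverse would equal $b$. Hence the unitary $X^1$, where $1$ is the unit of $\Fb\Gamma$, is $\tau$-orthogonal to $\alpha(\cA)$.
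\end{proof}

\end{document}
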